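# Energy Levels on an Arbitrary Surface of Revolution: Resonances and the Sharp Diophantine Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda(R)$ be the remainder in Weyl's law on a sphere with a smooth metric of revolution. Bleher expanded $\Lambda(R)$ in an almost periodic series over closed geodesics. He assumed that there is a single equator, and that the rotation number has nondegenerate critical points with rational or Diophantine values. We prove an expansion with no assumption on the metric. After a rapidly convergent series of explicit resonant terms is removed, $R^{-1/2}\Lambda(R)$ has bounded mean square and is almost periodic in the sense of Besicovitch. It is of class $B^2$ whenever the closed geodesics have measure zero. For surfaces of finite type, which include all analytic surfaces except the Zoll ones, we find a continued fraction condition which is necessary and sufficient for an expansion of Bleher's form. In particular, his range $\zeta<1$ of Diophantine exponents extends to $\zeta<4$, and no further.

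## 1. Introduction

Let $M$ be the two-sphere with a smooth metric
$$ds^2+f(s)^2d\varphi^2,\qquad 0\le s\le L,\qquad \max f=1.\tag{1.1}$$
Thus $f>0$ on $(0,L)$, $f'(0)=-f'(L)=1$, and $f$ and its derivatives of even order vanish at $0$ and $L$. We count the eigenvalues $E_n$ of $-\Delta$ and write
$$N(R)=\#\{E_n\le R^2\}=\frac{\operatorname{Vol}M}{4\pi}R^2+\Lambda(R).$$
The Besicovitch class $B^\sigma$ is the closure of the trigonometric polynomials in the seminorm
$$\|F\|_{B^\sigma}=\limsup_{T\to\infty}\Big(\frac1T\int_1^T|F(R)|^\sigma dR\Big)^{1/\sigma}.$$

A *well* at level $I\ge0$ is a component $(a,b)$ of $\{f>I\}$ with $f'(a)f'(b)\ne0$. It represents the invariant tori of the geodesic flow over $a\le s\le b$ with Clairaut integral $\pm I$. Let $\mathcal T$ consist of all wells and of the nondegenerate local maxima of $f$, regarded as wells shrunk to a point. This is a one-dimensional manifold with boundary. It may have infinitely many components, and $I$ is a coordinate on each of them. On $\mathcal T$ define
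$$g=I+\frac1\pi\int_a^b\sqrt{1-I^2f^{-2}}\,ds,\qquad \omega=-g',\qquad \tau=2\pi(g+I\omega).\tag{1.2}$$
During one oscillation in the well a geodesic covers the length $\tau$ and turns through the angle $2\pi(1+\omega)$.

A family of closed geodesics is therefore a pair $\gamma=(x,m)$, where $x\in\mathcal T$, $m\ge1$ is an integer and $m\omega(x)\in\mathbb Z$. Its length is $|\gamma|=m\tau(x)$. If $\omega'(x)\neq0$, its Berry–Tabor term [BT] is
$$F_\gamma(R)=c_m|m\omega'(x)|^{-1/2}\sin\Big(|\gamma|R-\frac\pi4\operatorname{sgn}\omega'(x)\Big),\qquad c_m=\frac{2(-1)^m}{\pi m}.\tag{1.3}$$
The factor 2 accounts for the two signs of the Clairaut integral.

On any closed surface $\Lambda(R)=O(R)$ [Hör], and $\Lambda(R)=o(R)$ when the closed geodesics have measure zero [DG]; see [Saf] for two-term formulas without that assumption. One says that $M$ has *simple structure* if $f$ has only one critical point and this point is nondegenerate. For generic surfaces of this kind Colin de Verdière [CdV1], [CdV2] obtained $\Lambda(R)=O(R^{2/3})$.

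Bleher [Ble2, Theorem 1.2] considered surfaces of simple structure on which all critical points of $\omega$ are interior and nondegenerate, and every critical value $\alpha$ is either rational or satisfies
$$|\alpha-p/q|\ge cq^{-2-\zeta}\quad\text{for all }p/q\in\mathbb Q,\tag{1.4}$$
with $\zeta<1$. He proved that $\Lambda(R)=R^{2/3}\Phi(R)+R^{1/2}F(R)$. Here $\Phi$ is a finite sum of periodic functions coming from the rational critical values, and $F\in B^2$ has the Fourier series $\sum F_\gamma$. We know of no later weakening of these hypotheses; see [Cha] for a recent account.

Almost periodic expansions on Liouville tori were obtained in [KMS] and [BKS]. Flat boundary points in the lattice-point problem are studied in [CdV1], [Pet], [ISS] and [BCGGT]. The closest result is that of Iosevich, Sawyer and Seeger [ISS]. For a convex domain whose curvature vanishes to order $\nu-1$, they prove the optimal mean square bound, also on short intervals, when the slope at the flat point satisfies (1.4) with $\zeta<2/(\nu-1)$. They suggest that this condition can be weakened.

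Our first theorem has no hypothesis on $M$. Call a locally finite partition of $\mathcal T$ into compact arcs $J_j$, of lengths $\lambda_j>0$, *admissible* if
$$\sum_j\lambda_j^\varepsilon<\infty\ \text{ for all }\varepsilon>0,\qquad |g^{(k)}|\le C_k\lambda_j^{-k}\ \text{ on }J_j\text{ for all }k\ge1,\tag{1.5}$$
with $C_k$ independent of $j$. For a surface of simple structure the single arc $[0,1]$ is such a partition. A fraction $r=p/q>-1$ in lowest terms is *resonant on* $J_j$ if
$$\lambda_j^{-1}|\omega-r|+|\omega'|<\lambda_j^{-1/2}q^{-5/2}\quad\text{at some point of }J_j.\tag{1.6}$$
With $\psi(y)=y-\lfloor y\rfloor-\frac12$, the corresponding resonant term is
$$\Phi_{jr}(R)=-\frac{2R}q\int_{J_j}\psi\Big(R(qg+pI)+\frac q2\Big)dI.\tag{1.7}$$
Finally, let $L_c$ be the measure of $\{f=c\}$, and put
$$F_0(R)=\pi^{-2}\sum_{c>0}L_cc^{-1/2}\sum_{n\ge1}n^{-3/2}\cos(2\pi ncR-3\pi/4).$$
This absolutely convergent series comes from the cylindrical parts of $M$, if there are any.

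**Theorem 1.1.** *Every smooth surface (1.1) has an admissible partition, and for any such partition the following holds.*

*(a) For every $\varepsilon>0$, the number of fractions with $q\le Q$ which are resonant on $J_j$ is $O((Q/\lambda_j)^\varepsilon)$.*

*(b) We have*
$$N(R)=\frac{\operatorname{Vol}M}{4\pi}R^2+\sum_j\ \sum_{r\text{ resonant on }J_j}\Phi_{jr}(R)+R^{1/2}F(R),\tag{1.8}$$
*where $\|F\|_{B^2}<\infty$ and $F\in B^\sigma$ for all $1\le\sigma<2$. The Fourier series of $F$ is $F_0+\sum_j\sum_\gamma F_\gamma$. The inner sum is over those $\gamma=(x,m)$ with $x\in J_j$ for which $\omega(x)$ is not resonant on $J_j$, with weight $1/2$ at the endpoints of $J_j$.*

*(c) If $\{x\in\mathcal T:\omega(x)\in\mathbb Q\}$ has measure zero, then $F\in B^2$.*

Since $|\Phi_{jr}|\le R\lambda_j/q$, part (a) shows that the resonant terms can be ordered so that the $n$-th is $O(Rn^{-A})$ for every $A$.

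The assumption in (c) is that of [DG], and it cannot be omitted. On the round sphere $g=1$, only $r=0$ is resonant on $[0,1]$, and the Fourier series is empty. But $N(R)=\lfloor\sqrt{R^2+1/4}+1/2\rfloor^2$ gives $\|F\|_{B^2}^2=1/2$.

The second theorem decides when the resonant terms can be absorbed into $F$. We say that $M$ is of *finite type* if neither $f'$ nor $\omega'$ has a zero of infinite order. Every analytic $M$ is either of finite type or a Zoll surface (see Section 3). On a surface of finite type $\omega$ has finitely many critical points $x_1,\dots,x_{k_0}$, which may lie on $\partial\mathcal T$. Let $\alpha_k=\omega(x_k)$, and let $\nu_k\ge2$ be the order of the zero of $\omega-\alpha_k$ at $x_k$.

Suppose that $\alpha_k$ is rational. With $e(y)=e^{2\pi iy}$ and a cutoff $\chi$ around $x_k$, stationary phase gives
$$\int\chi\,e\big(t(g+\alpha_kI)\big)\,dI\sim e^{it\tau(x_k)}\sum_{j\ge1}b_{kj}t^{-j/(\nu_k+1)},\qquad t\to+\infty.$$
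Put
$$\Psi_k(R)=\operatorname{Im}\sum_{1\le j\le(\nu_k+1)/2}b_{kj}R^{1-j/(\nu_k+1)}\sum_{m\ge1,\ m\alpha_k\in\mathbb Z}c_mm^{-j/(\nu_k+1)}e^{im\tau(x_k)R}.$$
For $\nu_k=2$ this is $R^{2/3}$ times a periodic function, as in [Ble2].

Suppose that $\alpha_k$ is irrational, with convergents $p_n/q_n$. Put
$$\theta_{kn}=q_{n+1}^{\,1-1/\nu_k}\,q_n^{-2-1/\nu_k}.$$
Call $p_n/q_n$ *real* if $\omega-\alpha_k$ takes the sign of $p_n/q_n-\alpha_k$ arbitrarily near $x_k$, and *virtual* otherwise.

**Theorem 1.2.** *Let $M$ be of finite type, and define $F$ by*
$$N(R)=\frac{\operatorname{Vol}M}{4\pi}R^2+\sum_{k:\ \alpha_k\in\mathbb Q}\Psi_k(R)+R^{1/2}F(R).\tag{1.9}$$

*(a) $\|F\|_{B^2}<\infty$ if and only if, for every irrational $\alpha_k$,*
$$\sup_n\theta_{kn}<\infty\qquad\text{and}\qquad\sum_{n:\ p_n/q_n\text{ real}}\theta_{kn}<\infty.\tag{1.10}$$

*(b) $F\in B^2$ if and only if, for every irrational $\alpha_k$, (1.10) holds and $\theta_{kn}\to0$. The Fourier series of $F$ is then $\sum F_\gamma$, taken over all $\gamma=(x,m)$ with $\omega'(x)\ne0$, with weight $1/2$ on $\partial\mathcal T$.*

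*(c) If $\theta_{kn}\not\to0$ for some irrational $\alpha_k$, then $F\notin B^1$.*

Virtual convergents correspond to the complex orbits of [BT]. They contribute no term to the Fourier series, yet they can destroy almost periodicity.

**Corollary.** *(i) The function $F$ in (1.8) has a limit distribution for every $M$.*

*(ii) If $M$ is of finite type and each irrational $\alpha_k$ satisfies (1.4) with some $\zeta<(\nu_k+2)/(\nu_k-1)$, then (1.9) holds with $F\in B^2$. In particular, Bleher's theorem holds for all $\zeta<4$.*

*(iii) Bleher's theorem fails for $\zeta=4$, already among the analytic surfaces of simple structure*
$$(1+b\sin^2\vartheta\cos^2\vartheta)^2d\vartheta^2+\sin^2\vartheta\,d\varphi^2,\qquad b>0.\tag{1.11}$$
*The set of $b$ for which the function $F$ in (1.9) is not in $B^2$ is residual and has Hausdorff dimension $1/3$.*

For surfaces which are not of finite type, Theorem 1.1 reduces the problem to the resonant terms, but we give no arithmetic criterion. We make no claim about $B^\sigma$ for $\sigma>2$.

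As in [Ble1] and [Ble2], we pass to a lattice-point problem and estimate its high frequencies in mean square. Section 2 carries out the first step for arbitrary $f$. Section 3 constructs the partitions and counts the resonances. Theorem 1.1 is deduced in Section 4 from two lemmas, which are proved in Section 5. Section 6 contains the proofs of Theorem 1.2 and the Corollary. A lemma on smooth functions is proved in the Appendix.

## 2. Bohr–Sommerfeld Approximation for an Arbitrary Profile

Below, $\varepsilon>0$ is arbitrarily small. Implied constants may depend on $M$, on the partition and on $\varepsilon$. The parameter $T$ is large, and
$$\|u\|_T^2=\frac1T\int_T^{2T}|u(R)|^2dR.$$
For locally bounded $u$ we have $\|u\|_{B^2}\asymp\limsup_{T\to\infty}\|u\|_T$, and similarly for $B^\sigma$.

The function $g$ is smooth up to $\partial\mathcal T$ (cf. [CdV2]). Near a nondegenerate maximum at level $c$, the Morse lemma writes the integral in (1.2) as
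$$(c-I)\int_{-1}^1\sqrt{1-z^2}\,w(z\sqrt{c-I},I)\,dz$$
with $w$ smooth, and this is even in $\sqrt{c-I}$. Near a pole $|ds|=(1+f^2w(f^2))|df|$ with $w$ smooth, so the region $f\le c$ contributes
$$\sqrt{c^2-I^2}-I\arccos(I/c)+\int_0^{\sqrt{c^2-I^2}}v^2w(v^2+I^2)\,dv.$$
These formulas also show that $\omega(0)=0$, and that $g$ is analytic if $M$ is.

For $I>0$,
$$1+\omega=\frac1\pi\int_a^b\frac{If^{-2}\,ds}{\sqrt{1-I^2f^{-2}}},\qquad\tau=2\int_a^b\frac{ds}{\sqrt{1-I^2f^{-2}}}.\tag{2.1}$$
The wells at small levels form one compact arc. In all other wells $I\asymp f\asymp1$ and $1-I^2f^{-2}\ll(b-a)^2$. Hence there is $c_0\in(0,1]$ such that, on all of $\mathcal T$,
$$g\asymp1,\qquad \tau\asymp1+\omega\ge c_0.\tag{2.2}$$

The next lemma takes the place of nondegeneracy assumptions. It rests on piecewise polynomial approximation, as in Yomdin's quantitative Sard theorem [Yom].

**Lemma 2.1.** *Let $n\geq1$, let $|u|,|u^{(n)}|\le B$ on $[0,1]$, and let $0<\eta\le B/2$. Then $[0,1]$ can be cut into $O((B/\eta)^{2/n})$ intervals $K$, on each of which either $|u|\le\eta$, or*
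$$|u|\asymp\kappa,\qquad|u^{(i)}|\ll\kappa|K|^{-i}\quad(1\le i\le n)$$
*for some $\kappa=\kappa(K)>0$. The constants depend only on $n$.*

We call the intervals of the first kind *flat*.

**Lemma 2.2.** *For each dyadic $\delta\le1$ there is a union $B_\delta$ of $O(\delta^{-\varepsilon})$ open intervals of length $\delta$, containing $[0,2\delta]$, such that the following holds for $I\in[0,1]\setminus B_\delta$.*

*(i) The set $\{|f-I|\le\delta\}$ consists of $O(\delta^{-\varepsilon})$ intervals. On each of them $f$ has a smooth inverse $s(y)$, $|y-I|\le\delta$, with*
$$|s'(y)|\asymp|s'(I)|,\qquad|s^{(k)}(y)|\ll_k\delta^{1-k}|s'(I)|.$$

*(ii) Every well at level $I$ satisfies $|g^{(k)}|\le C_k\delta^{-k}$ for all $k\ge1$, and $\tau$ changes by a bounded factor when the level changes by at most $\delta/4$.*

*Proof.* Fix $n\ge2$ and apply Lemma 2.1 to $f'$ with $\eta=\delta$. If $K$ is flat, then $|f(K)|\ll\delta$. Otherwise $|f^{(k)}|\ll_n|f'|^k|f(K)|^{1-k}$ on $K$ for $2\le k\le n$.

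Exclude all $I$ within $A_n\delta$ of a value of $f$ at an endpoint of some $K$, where $A_n$ is large. For the remaining $I$, the inequality $|f(s)-I|\le\delta$ implies
$$f'(s)\ne0,\qquad|f^{(k)}(s)|\le\delta^{1-k}|f'(s)|^k\quad(2\le k\le n).$$
This gives $|(\log|s'|)'|\le1/\delta$, and the derivative bounds in (i) for $k\le n$, with constants independent of $n$.

Now let $n=n(\delta)$ tend to infinity so slowly that the numbers of intervals are $O(\delta^{-\varepsilon})$ for every $\varepsilon$. For a given $k$, only finitely many $\delta$ have $n(\delta)<k$, and for these the bound follows by compactness.

For (ii), let $|I'-I|\le\delta/4$. Split the integral defining $g(I')$ by a smooth cutoff $\chi((f-I)/\delta)$, equal to 1 for $f-I\le\delta/2$ and to 0 for $f-I\ge\delta$. The part away from the turning points has $k$-th derivative $O(\delta^{-k})$. Each turning point contributes
$$\int_0^\infty v^{1/2}\Big[\chi\Big(\frac{y-I}\delta\Big)\frac{(y+I')^{1/2}}y|s'(y)|\Big]_{y=I'+v}dv.$$
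By (i), the $k$-th derivative of this is $O(\delta^{1-k}|s'(I)|)=O(\delta^{-k})$.

In the integral for $\tau(I')$, the integrand changes by a bounded factor where $f\ge I+\delta/2$. Each of the two remaining parts is $\asymp(I\delta)^{1/2}|s'(I)|$. $\square$

Let $N_l(R)$ count the eigenvalues $\le R^2$ with angular momentum $l$, so that $N=N_0+2\sum_{l\ge1}N_l$. In the variable $t=\int ds/f\in\mathbb R$ the separated equation is
$$u_{tt}+R^2Wu=0,\qquad W=f^2-I^2,\qquad I=l/R.\tag{2.3}$$
Here $f\asymp e^{-|t|}$, and all $t$-derivatives of $W$ are $O(f^2)$. Put
$$G(I)=\frac1\pi\int_0^L(1-I^2f^{-2})_+^{1/2}ds.$$
For $l>R$ both $N_l(R)$ and $G(l/R)$ vanish.

**Lemma 2.3.** *Uniformly in $l\ge0$, we have $N_l(R)=RG(l/R)+O(R^\varepsilon)$. If $I=l/R\in[0,1]\setminus B_\delta$ and $R\delta^{3/2}$ is large, then*
$$N_l(R)-RG(I)=-\sum_x\psi\big(Rg(x)+\tfrac12\big)+O\Big(\#\big\{x:\operatorname{dist}(Rg(x)+\tfrac12,\mathbb Z)\le CR^{-1}\delta^{-3/2}\big\}\Big),$$
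*where $x$ runs over the wells at level $I$.*

*Proof.* Where $W>0$, the Prüfer angle defined by $\tan\vartheta=R\sqrt W\,u/u_t$ satisfies
$$\vartheta_t=R\sqrt W+\frac{W_t}{4W}\sin2\vartheta.\tag{2.4}$$

By Sturm's theorems, $N_l(R)$ is, up to $O(1)$, the number of zeros of any nonzero real solution of (2.3). For $|t|\ge\log R$ we have $R^2W\le Ce^{-2(|t|-\log R)}$. This region contributes $O(1)$ both to the number of zeros and to $RG(I)=\pi^{-1}R\int W_+^{1/2}dt$.

Cover the rest by unit intervals, and apply Lemma 2.1 to $W$ with $\eta=R^{-2}$. Each of the resulting $O(R^\varepsilon)$ intervals $K$ contains $\pi^{-1}R\int_KW_+^{1/2}dt+O(1)$ zeros. This follows by comparison if $K$ is flat or $W<0$ on $K$, and from (2.4) otherwise. The first assertion is proved.

For the second, note that $N_l(R)$ is the number of nonpositive eigenvalues of $-\partial_t^2-R^2W$ on the line. Extend each well to the adjacent points where $f=I-\delta/2$. The extended wells are disjoint, and $W<0$ outside them. So $N_l(R)$ lies between the sum of their Dirichlet counts and the sum of their Neumann counts.

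Consider the interval $|f-I|\le\delta/2$ around the left turning point $t_a$ of a well. By Lemma 2.2(i), its length in $t$ is $\asymp\rho=\delta|s'(I)|/I$. In the variable $y=(t-t_a)/\rho$, equation (2.3) becomes $u''+\mu^2w(y)u=0$. Here $w=W/(I\delta)$ is bounded in $C^4$, $w(0)=0$, $w'\asymp1$, and
$$\mu=R\rho(I\delta)^{1/2}\gg R\delta^{3/2}.$$

By the turning point theorem [Olv, Ch. 11, §3], this equation has two solutions approximated by
$$(\xi/w)^{1/4}\operatorname{Ai}(-\mu^{2/3}\xi),\qquad(\xi/w)^{1/4}\operatorname{Bi}(-\mu^{2/3}\xi),\qquad\tfrac23\xi^{3/2}=\int_0^y\sqrt w .$$
The errors are uniformly $O(1/\mu)$ relative to the envelopes of the Airy functions, and the same holds for first derivatives. Either boundary condition at the left end selects the first solution, up to an exponentially small multiple of the second. Normalize its Prüfer angle $\vartheta_-$ to equal $k\pi$ at the $k$-th interior zero. At the point where $f=I+\delta/2$ we obtain
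$$\vartheta_-(t)=R\int_{t_a}^t\sqrt W\,dt+\frac\pi4+O(R^{-1}\delta^{-3/2}).\tag{2.5}$$

On the middle part of the well, where $f\ge I+\delta/2$, we have $W\gg f\delta$. Therefore
$$\sup|W_t|W^{-3/2}+\int|W_{tt}|W^{-3/2}dt+\int W_t^2W^{-5/2}dt\ll\delta^{-3/2},$$
the last term being reduced to the first two by integration by parts. Multiply the last term of (2.4) by
$$1=\frac{\vartheta_t-(W_t/4W)\sin2\vartheta}{R\sqrt W}$$
and integrate by parts. It follows that (2.5) holds throughout the middle part.

The same argument applies to the angle $\vartheta_+$ measured from the right end. For either boundary condition, the number of nonpositive eigenvalues in the extended well is
$$\big\lfloor(\vartheta_-+\vartheta_+)/\pi\big\rfloor=\big\lfloor R(g-I)+\tfrac12+O(R^{-1}\delta^{-3/2})\big\rfloor.$$
Since $RI\in\mathbb Z$ and $G(I)=\sum_x(g(x)-I)$, the lemma follows. $\square$

Given an admissible partition, identify each arc with its interval of levels and put
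$$S_j(R)=-2\sum_{l:\ l/R\in J_j}\psi\big(Rg(l/R)+\tfrac12\big).$$

**Theorem 2.4.** *For $T\le R\le2T$,*
$$\Lambda(R)=R^{1/2}F_0(R)+\sum_{j:\ \lambda_j\ge T^{-3/5}}S_j(R)+D(R),$$
*where $\|D\|_T\ll T^{1/2}$ and $T^{-1}\int_T^{2T}|D|\,dR=o(T^{1/2})$. If $\{\omega\in\mathbb Q\}$ has measure zero, then $\|D\|_T=o(T^{1/2})$.*

*Proof.* Let $\mathrm J_1$ be the Bessel function. For all $y>0$ we have $\mathrm J_1(y)=\sqrt{2/(\pi y)}\cos(y-3\pi/4)+O(y^{-3/4})$. Poisson summation therefore gives
$$\begin{aligned}\sum_{l\in\mathbb Z}RG(l/R)-\frac{\operatorname{Vol}M}{4\pi}R^2&=\frac R\pi\sum_{n\ge1}\frac1n\int_0^L\mathrm J_1(2\pi nRf)\,ds\\&=\frac{R^{1/2}}{\pi^2}\sum_{n\ge1}n^{-3/2}\int_0^Lf^{-1/2}\cos\Big(2\pi nRf-\frac{3\pi}4\Big)ds+O(R^{1/4}).\end{aligned}$$
Consider the image under $f$ of the finite measure $f^{-1/2}ds$. Its atoms give $R^{1/2}F_0$. By Wiener's lemma, its continuous part gives $o(T^{1/2})$ in $\|\cdot\|_T$.

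It remains to sum $N_l-RG(l/R)$. Take a dyadic $\delta_*\asymp T^{-3/5}$. There are $O(T^{2/5+\varepsilon})$ integers $l$ with $l/R\in B_{\delta_*}$. Each contributes $O(T^\varepsilon)$ to this sum and to $\sum S_j$.

Over the complement of $B_{\delta_*}$, the manifold $\mathcal T$ consists of $O(T^\varepsilon)$ arcs. Removing the $O(T^\varepsilon)$ arcs $J_j$ with $\lambda_j\ge T^{-3/5}$ leaves $O(T^\varepsilon)$ arcs of total length $O(T^{-3/5+\varepsilon})$, by (1.5). The wells on these arcs, and those at common endpoints of the $J_j$, contribute $O(T^{2/5+\varepsilon})$ to the sum of the $\psi$-terms.

So only the error terms of Lemma 2.3 are left. Every $I\in[0,1]\setminus B_{\delta_*}$ lies in $B_{2\delta}\setminus B_\delta$ for some dyadic $\delta\ge\delta_*$. The wells over this set are covered by $O(\delta^{-\varepsilon})$ arcs $K$ of length $\delta/2$, independent of $T$, on each of which $\tau$ changes by a bounded factor. We have to estimate
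$$D_K(R)=\#\{l:\ l/R\in K,\ \operatorname{dist}(Rg(l/R)+\tfrac12,\mathbb Z)\le\eta\},\qquad\eta=CT^{-1}\delta^{-3/2}.$$

Clearly $D_K\ll T\delta$. For fixed $l$, let $U_l$ be the interval of $R\in[T,2T]$ with $l/R\in K$. On it,
$$\frac d{dR}\big(Rg(l/R)\big)=\frac\tau{2\pi}\gg1,\tag{2.6}$$
and this derivative changes by a bounded factor. Hence $l$ is counted for a set of $R$ of measure $O(\eta(|U_l|+1))$. Since $\sum_l|U_l|\ll T^2\delta$ and $l\le2T$, we get
$$\frac1T\int_T^{2T}D_K\,dR\ll\delta^{-1/2},\qquad\|D_K\|_T\ll T^{1/2}\delta^{1/4}.\tag{2.7}$$
Summation over $K$ and $\delta$ gives $O(T^{3/10+\varepsilon})$ and $O(T^{1/2})$, respectively.

Suppose finally that $\{\omega\in\mathbb Q\}$ is null. Fix $K$ and an integer $m\ne0$. Outside finitely many intervals of arbitrarily small total length, $m\omega$ stays away from $\mathbb Z$. Summation by parts then gives $\sum_{l/R\in K}e(mRg(l/R))=o(R)$. By Weyl's criterion, $\sup D_K=o(T)$. The first bound in (2.7) now gives $\|D_K\|_T=o(T^{1/2})$, and the second allows us to sum over $K$ and $\delta$. $\square$

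## 3. Partitions and Resonances

**Lemma 3.1.** *Admissible partitions exist.*

*Proof.* Exhaust $\mathcal T$ by compact sets $\mathcal K_k$, each contained in the interior of the next. Enlarge the constants of Lemma 2.2 so that $|g^{(k)}|\le C_k$ on $\mathcal K_k$.

Call a compact arc of positive length *good* if it is a component of the part of $\mathcal T$ over a closed dyadic interval of length $\delta\le1$, and $|g^{(k)}|\le C_k\delta^{-k}$ on it for all $k\ge1$. Every point has a neighbourhood made of one or two good arcs. Two good arcs are nested or have disjoint interiors. So the maximal good arcs form a locally finite partition, and they satisfy the derivative bounds in (1.5).

Now consider the maximal closed dyadic intervals $E\subset[0,1]$ with $E\cap B_{|E|}=\emptyset$. They cover almost all of $[0,1]$. There are $O(\delta^{-\varepsilon})$ of length $\delta$, because the parent of such an interval meets $B_{2\delta}$. Over each of them $\mathcal T$ consists of $O(\delta^{-\varepsilon})$ good arcs. So the sum of any positive power of the lengths of these arcs converges. Each maximal good arc is, up to a null set, a union of some of them, and $y^\varepsilon$ is subadditive. This proves (1.5). $\square$

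Fix an arc $J=J_j$ of an admissible partition and a dyadic $Q\ge1$. Put
$$\lambda=\lambda_j,\qquad X=2Q/\lambda.$$
After $J$ is rescaled to unit length, each derivative of $\omega'$ is $O(\lambda^{-2})$. By Lemma 2.1, $J$ splits into $O(X^\varepsilon)$ *pieces* $K$ such that, with $\kappa=\max_K|\omega'|$,
$$\text{either}\quad\kappa\le\tfrac12c_0X^{-3},\qquad\text{or}\quad|\omega'|\asymp\kappa,\quad|\omega''|\ll\frac\kappa{|K|},\quad|\omega'''|\ll\frac\kappa{|K|^2}\ \text{ on }K.\tag{3.1}$$

*Proof of Theorem 1.1(a).* Suppose that (1.6) holds at a point of $K$ for a fraction with $Q\le q<2Q$. In both cases of (3.1) we get $\kappa\ll\lambda^{-1/2}Q^{-5/2}$. So all such fractions lie in one interval of length $O(Q^{-5/2})$. They are at least $(2Q)^{-2}$ apart, hence there are $O(1)$ of them. It remains to sum over the pieces and over the dyadic ranges. $\square$

**Lemma 3.2.** *Suppose that $f'$ has no zero of infinite order. Then $\mathcal T$ has finitely many components. Near each open end, where $I\to c$, we have*
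$$|g^{(k)}|\ll_kd^{-k},\qquad|\omega'|\gg d^{-1},\qquad d=|I-c|.$$

*Proof.* The first assertion holds because $f$ has finitely many critical points. Near the level $c$, each inverse branch of $f$ is a smooth function of $|y-c|^{1/n}$ with nonzero derivative, for some $n\ge1$. So the conclusions of Lemma 2.2(i) hold with $\delta=d/2$, and the proof of Lemma 2.2(ii) gives the upper bounds.

As $I\to c$, the wells converge to a closed interval on which $f\ge c$. Since the end is open, this interval contains a critical point at level $c$, and it is not a single nondegenerate maximum.

Localize the integral (2.1) for $1+\omega$ near these critical points by smooth cutoffs. The remaining part is smooth in $I$ up to $c$. Consider a one-sided neighbourhood of a critical point of order $n\ge2$ which meets the well. After the substitution $y=|f-c|$ it contributes
$$\int_0^\infty Z(y,d)\,y^{1/n-1}w(y^{1/n},d)\,dy.$$
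Here $w$ is smooth with compact support, $w(0,0)>0$, and $Z$ is one of
$$(y-d)_+^{-1/2},\qquad(y+d)^{-1/2},\qquad(d-y)_+^{-1/2}.$$
The last case occurs only for $n\ge3$, since a nondegenerate maximum has been excluded.

Differentiate in $d$, after putting $y=d+v$ in the first case and $y=dv$ in the third. In all three cases, scaling and dominated convergence show that the derivative is $-(C+o(1))d^{1/n-3/2}$ with $C>0$. The contributions have the same sign and $1/n-3/2\le-1$, so $|\omega'|\gg1/d$. $\square$

In particular, on a surface of finite type $\omega$ has finitely many critical points.

If $M$ is analytic and not of finite type, then $\omega$ is constant on some component of $\mathcal T$. By Lemma 3.2 this component has no open end, so it joins $I=0$ to a nondegenerate maximum. Then $M$ has simple structure and $\omega\equiv0$, that is, $M$ is a Zoll surface.

## 4. The Lattice-Point Problem on an Arc

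Let $\lambda_j\ge T^{-3/5}$ and $T\le R\le2T$. Let $H$ be the power of 2 with $T^2/2<H\le T^2$, and let $P=T^8$. For an interval $K\subset J_j$ put
$$\mathcal I_K(m,p)=R\int_Ke\big(R(mg+pI)\big)\,dI.$$
For dyadic $Q<H$ put
$$\Sigma_{jQ}(R)=\sum c_m\mathcal I_{J_j}(m,p),$$
where the sum is over the integer pairs with $Q\le m<2Q$ and $|p|\le P$ for which $p/m$ is not resonant on $J_j$.

**Lemma 4.1.** *Uniformly in $j$,*
$$\Big\|S_j-\sum_r\Phi_{jr}-\operatorname{Im}\sum_{Q<H}\Sigma_{jQ}\Big\|_T\ll\log T.$$

**Lemma 4.2.** *Uniformly in $j$ and $Q$,*
$$\|\Sigma_{jQ}\|_T\ll T^{1/2}(Q/\lambda_j)^{-1/50}.$$

Both lemmas are proved in the next section.

*Proof of Theorem 1.1(b),(c).* Let $F_{jQ}$ be the part of the series in (b) which belongs to $J_j$ and has $Q\le m<2Q$. If $p/m$ is not resonant, all stationary points of $mg+pI$ on $J_j$ are nondegenerate. Hence $F_{jQ}$ is a finite sum.

Fix $j$ and $Q$. For large $|p|$ we have $\mathcal I_{J_j}(m,p)=O(1/|p|)$. Applying stationary phase to the finitely many other terms, we get
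$$R^{-1/2}\operatorname{Im}\Sigma_{jQ}(R)=F_{jQ}(R)+o(1)\qquad(T\to\infty).$$
Only $O(T^\varepsilon)$ arcs have $\lambda_j\ge T^{-3/5}$. So Theorem 2.4 and the two lemmas give, for every $Y$,
$$\limsup_{T\to\infty}\Big\|F-F_0-\sum_{Q/\lambda_j\le Y}F_{jQ}-R^{-1/2}D\Big\|_T\ll\sum_{Q/\lambda_j>Y}(Q/\lambda_j)^{-1/50}.$$
By (1.5), the right side tends to 0 as $Y\to\infty$.

On $[T,2T]$, the function $R^{-1/2}D$ is bounded in mean square and tends to zero in mean. By Hölder's inequality it tends to zero in the mean of every order $\sigma<2$. This proves (b). Under the assumption of (c) it tends to zero in mean square, which proves (c). $\square$

## 5. Proofs of Lemmas 4.1 and 4.2

We write $J=J_j$ and $\lambda=\lambda_j$.

*Proof of Lemma 4.1.* We have $-2\psi(y+\frac12)=\sum_{m\ge1}c_m\sin2\pi my$ almost everywhere. The tail $m\ge H$ has mean square $O(1/H)$ over a period. For fixed $l$, the variable $y=Rg(l/R)$ runs over an interval of length $O(T)$, with speed $\gg1$ by (2.6). So the tails contribute $O(TH^{-1/2})=O(1)$ to $\|S_j\|_T$.

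For $u\in C^1[a,b]$, Euler's summation formula and the Fourier series of $\psi$ give
$$\sum_{a\le l\le b}u(l)=\sum_{|p|\le P}\int_a^bu(y)e(py)\,dy+O\big(\sup|u|+(b-a+1)P^{-1/2}\sup|u'|\big).$$
Take $u(y)=e(mRg(y/R))$ with $m<H$. Then $|u'|\ll H/\lambda\le T^3$, so the error is $O(1)$. Thus, with an error $O(\log T)$ in $\|\cdot\|_T$,
$$S_j=\operatorname{Im}\sum_{m<H}\ \sum_{|p|\le P}c_m\mathcal I_J(m,p).\tag{5.1}$$

For a resonant $r=p/q$,
$$\Phi_{jr}=\operatorname{Im}\sum_{n\ge1}c_{nq}\mathcal I_J(nq,np).\tag{5.2}$$
Since $|r|\ll1/\lambda$, the terms with $nq<H$ are exactly the terms of (5.1) with ratio $r$. Since $p+q\ge1$, we have
$$qg+pI=q(g-I)+(p+q)I\ge g\gg1.$$
Taking the mean square in $R$ for each fixed $I$, we see that the terms with $nq\ge H$ have norm $O(T\lambda(qH)^{-1/2})=O(\lambda q^{-1/2})$. By Theorem 1.1(a), the sum of these bounds is $O(1)$. $\square$

*Proof of Lemma 4.2.* Note that $X=2Q/\lambda\le T^3$. There are $O(X^\varepsilon)$ pieces (3.1), so it suffices to show that each piece $K$ contributes $O(T^{1/2}X^{-1/48})$.

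For a nonresonant $r$ with denominator $q<2Q$, put $d_r=\lambda^{-1/2}q^{-5/2}\ge X^{-3}$. Then
$$\lambda^{-1}|\omega-r|+|\omega'|\ge c_0d_r\quad\text{on }J;\tag{5.3}$$
for $r\le-1$ this follows from (2.2).

*Step 1: a single integral.* We claim that, for $r=p/m$,
$$\mathcal I_K(m,p)=R^{1/2}a(m,p)\,e(R\ell(m,p))+O\Big(\sum_{y\in\partial K}\min\Big\{\frac1{|m\omega(y)-p|},\Big(\frac T{Qd_r}\Big)^{1/2}\Big\}\Big).\tag{5.4}$$
Here $a(m,p)$ does not depend on $R$, and it vanishes unless $\omega(x)=r$ for some $x\in K$. In that case the second alternative of (3.1) holds, and
$$\ell(m,p)=mg(x)+px,\qquad|a(m,p)|\asymp(Q\kappa)^{-1/2}\ll(Qd_r)^{-1/2}.$$

Suppose first that $\kappa\le c_0d_r/2$. By (5.3), $|\omega-r|\ge c_0\lambda d_r/2\ge\kappa|K|$ on $K$. So $|\omega-r|$ changes by a factor of at most 2, and integration by parts gives
$$\mathcal I_K\ll|m\omega(y)-p|^{-1}\ll(Q\lambda d_r)^{-1}.$$
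Also $\mathcal I_K\ll T\lambda$. The geometric mean of the last two bounds completes the proof of (5.4) in this case.

If $\kappa>c_0d_r/2$, the second alternative of (3.1) holds. We use stationary phase in the following form [GK, Lemmas 3.1, 3.2, 3.4]. If $|\phi''|\asymp A$, $|\phi'''|\ll A/|K|$ and $|\phi^{(4)}|\ll A/|K|^2$ on $K$, then
$$\int_Ke(\phi)=\frac{e(\phi(x)+\frac18\operatorname{sgn}\phi'')}{|\phi''(x)|^{1/2}}+O\Big(\sum_{y\in\partial K}\min\{|\phi'(y)|^{-1},A^{-1/2}\}\Big),$$
where the main term is present only if $\phi'$ has a zero $x\in K$. With $A=Rm\kappa$ this gives (5.4).

*Step 2: the error terms.* At most $2Q/q$ of our pairs $(m,p)$ have a given ratio $r$. Hence
$$\sum_{p/m=r}|c_m|(Qd_r)^{-1/2}\ll Q^{-1/2}\lambda^{1/4}q^{1/4}\ll X^{-1/4}.\tag{5.5}$$
We also use a consequence of Pick's theorem: the lattice points in a bounded convex set are either collinear, or their number is at most six times its area.

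Apply this to the parallelograms $\{0\le m\le2Q,\ |m\omega(y)-p|\le\xi\}$, which contain the origin and have area $4Q\xi$. Let $\xi_0$ be the least $\xi$ for which their lattice points are not collinear. Then $\xi_0\gg1/Q$. The pairs with $|m\omega(y)-p|<\xi_0$ all have the same ratio, and (5.5) applies to them. Each dyadic range of $|m\omega(y)-p|$ above $\xi_0$ contributes $O(1)$. So the errors in (5.4), multiplied by $c_m$, add up to $O(T^{1/2}X^{-1/4}+\log T)$.

*Step 3: the main terms.* They come from lattice points in the triangle $\{0\le m\le2Q,\ p\in m\,\omega(K)\}$, which has area $O(Q^2\kappa|K|)$. If its lattice points are collinear, (5.5) finishes the proof. Otherwise
$$\sum|c_ma(m,p)|^2\ll|K|/Q.$$
Let $\mu$ be the largest number of pairs whose frequencies $\ell(m,p)$ lie in one interval of length $1/T$. Majorize the indicator of $[T,2T]$ by a function of integral $O(T)$ with spectrum in $[-1/T,1/T]$. This gives
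$$\Big\|\sum c_ma(m,p)\,e(R\ell(m,p))\Big\|_T^2\ll\mu|K|/Q.\tag{5.6}$$

*Step 4: close frequencies.* We bound $\mu$ by counting the steps between consecutive lattice points, as in Jarník's argument [Jar1].

Put $h=g+I\omega=\tau/2\pi$ and $v=(1,\omega)/h$. By (2.2), $|v|\ll1$. Moreover,
$$h'=I\omega',\qquad v'=\omega'h^{-2}(-I,g).$$
A pair $n=(m,p)$ with stationary point $x$ satisfies $n=\ell(n)v(x)$. For real $n$ in the cone over $\omega(K)$ we have $\nabla\ell(n)=(g(x),x)$.

Let $n_1,\dots,n_\mu$ have frequencies within $1/T$ of each other, and order them so that their stationary points satisfy $x_1\le\dots\le x_\mu$. Put $\ell_0=\ell(n_1)$. Then $n_i=\ell_0v(x_i)+O(1/T)$ and $\ell_0/h(x_i)\ll Q$. Since $h$ is monotone on $K$, it follows that $|\ell_0v'|\ll Q\kappa$ on $[x_1,x_\mu]$. As $T$ is large, we obtain
$$1\le|n_{i+1}-n_i|\ll Q\kappa(x_{i+1}-x_i).\tag{5.7}$$
By (1.5), $\kappa|K|\asymp|\omega(K)|\ll1/\lambda$. So the steps $n_{i+1}-n_i$ have total length $O(X)$, and for any $Z\ge1$ only $O(X/Z)$ of them are longer than $Z$.

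Suppose that $n_{i+1}-n_i=(w_1,w_2)$. By the mean value theorem, $|w_1g(x)+w_2x|\le1/T$ for some $x\in[x_i,x_{i+1}]$. Since $g\asymp1$, this forces $w_2\ne0$ and $x/g(x)=-w_1/w_2+O(1/T)$. But $(I/g)'=h/g^2\gg1$. So $x$ lies in an interval of length $O(1/T)$ determined by $(w_1,w_2)$. By (5.7), each vector therefore occurs as a step $O(1+Q\kappa/T)$ times. Consequently
$$\mu\ll\frac XZ+Z^2\Big(1+\frac{Q\kappa}T\Big),\qquad\frac{\mu|K|}Q\ll\frac1Z+\frac{Z^2}X+\frac{Z^2}{\lambda T}.$$
We have $\lambda T\ge T^{2/5}\ge X^{2/15}$. With $Z=X^{1/24}$, the right side of (5.6) is $O(X^{-1/24})$, as required. $\square$

## 6. Energy Levels and Continued Fractions

In this section $M$ is of finite type, and $F$ is defined by (1.9).

*Proof of Theorem 1.2. Step 1: reduction to the convergents.* Take dyadic arcs near the open ends of $\mathcal T$, and finitely many arcs on the remaining compact part. By Lemma 3.2 this partition is admissible, and only finitely many arcs carry resonances. Arrange that $J_k$, for $k\le k_0$, is a short neighbourhood of $x_k$ in $\mathcal T$. Writing $z=I-I(x_k)$ and $\nu=\nu_k$, we have on $J_k$
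$$|\omega-\alpha_k|\asymp|z|^\nu,\qquad|\omega'|\asymp|z|^{\nu-1},\qquad|\omega^{(\nu)}|\asymp1.\tag{6.1}$$
Theorem 1.1(c) applies, and $F_0=0$.

An arc without critical points carries finitely many resonances. By (6.1), a fraction resonant on $J_k$ satisfies
$$|r-\alpha_k|\le C(J_k)\,q^{-5/2}.\tag{6.2}$$
So $J_k$ also carries finitely many resonances if $\alpha_k$ is rational. In that case (5.2) and stationary phase give $\Phi_{k\alpha_k}=\Psi_k+o(R^{1/2})$. For every other resonant pair $(j,r)$ the stationary points are nondegenerate, and
$$R^{-1/2}\Phi_{jr}=\sum_{\gamma=(x,m):\ x\in J_j,\ \omega(x)=r}F_\gamma+o(1).\tag{6.3}$$
This series converges absolutely, and endpoints have weight $1/2$.

Let $\mathcal R$ be the set of resonant pairs $\rho=(k,r)$ with $k\le k_0$ and $\alpha_k$ irrational. Put
$$u_\rho=R^{-1/2}\Phi_{kr},\qquad U=\sum_{\rho\in\mathcal R}u_\rho.$$
We have shown that $F-U\in B^2$, and that its Fourier series consists of all the $F_\gamma$ which do not belong to $\mathcal R$. By (6.3), this remains true if finitely many elements are removed from $\mathcal R$. So we may assume that all denominators $q$ are large. Then, by (6.2), each $r$ is a convergent $p_n/q_n$ of $\alpha_k$, and it is real exactly when $r\in\omega(J_k)$.

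Put $\delta=|r-\alpha_k|\asymp(q_nq_{n+1})^{-1}$, and
$$a_\rho=q^{-3/2}\delta^{-(\nu-1)/(2\nu)}\asymp\theta_{kn}^{1/2},\qquad T_\rho=q^{-1}\delta^{-1-1/\nu}\asymp q_n^{1/\nu}q_{n+1}^{1+1/\nu}.$$
Each dyadic interval contains $O(1)$ of the numbers $q$ and $O(1)$ of the numbers $T_\rho$. A nonresonant convergent has $\delta\gg q_n^{-5/2}$, hence $\theta_{kn}\ll q_n^{-1/2}$, which is summable. Therefore the conditions of the theorem are equivalent to the same conditions on the numbers $a_\rho^2$, $\rho\in\mathcal R$.

Write $\phi_\rho=g+rI$. By (2.2), $\phi_\rho\asymp1$ on $J_k$. By (5.2),
$$u_\rho=\operatorname{Im}\sum_{n\ge1}u_{\rho n},\qquad u_{\rho n}(R)=c_{nq}R^{1/2}\int_{J_k}e(Rnq\phi_\rho)\,dI.$$
For $|z|\le c\delta^{1/\nu}$ we have $|\phi_\rho'|\asymp\delta$. So this part of $\int e(t\phi_\rho)\,dI$ is $O(\min\{\delta^{1/\nu},(t\delta)^{-1}\})$. On the rest of $J_k$ we have $|\phi_\rho''|\gg\delta^{1-1/\nu}$. Van der Corput's lemma [Ste, Ch. VIII] now gives
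$$|u_{\rho n}(R)|\ll n^{-3/2}a_\rho\qquad\text{for all }R>0.\tag{6.4}$$
The constant does not increase when $J_k$ is shortened.

*Step 2: sufficiency.* Let $\rho$ be virtual. Then $|\phi_\rho'|\ge\delta$ and $|\phi_\rho^{(\nu+1)}|\asymp1$ on $J_k$. Hence $\int e(t\phi_\rho)\,dI\ll\min\{t^{-1/(\nu+1)},(t\delta)^{-1}\}$, and
$$|u_\rho(R)|\ll a_\rho\min\big\{(R/T_\rho)^{1/2-1/(\nu+1)},\ (T_\rho/R)^{1/2}\big\}.$$
So for any set $\mathcal S$ of virtual elements,
$$\sum_{\rho\in\mathcal S}|u_\rho(R)|\ll\sup_{\rho\in\mathcal S}a_\rho.\tag{6.5}$$

Next take a Schwartz function $w$ with spectrum in $[-1,1]$, such that $w(0)=0$ and $|w|\ge1$ on $[1,2]$. By (6.4), the function
$$w(R/T)\,c_{nq}T^{1/2}\int_{J_k}e(Rnq\phi_\rho)\,dI,\qquad R\in\mathbb R,$$
has squared $L^2$-norm $O(Tn^{-3}a_\rho^2)$. Its spectrum lies in $[cnq,Cnq]$. For fixed $n$, these intervals have bounded overlap as $\rho$ varies. Apply Plancherel's theorem, and then the triangle inequality in $n$. For any $\mathcal S\subset\mathcal R$ we get
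$$\Big\|\sum_{\rho\in\mathcal S}u_\rho\Big\|_T\ll\Big(\sum_{\rho\in\mathcal S}a_\rho^2\Big)^{1/2}.\tag{6.6}$$

Use (6.5) for the virtual elements and (6.6) for the real ones. If (1.10) holds, then $\|U\|_{B^2}<\infty$. If moreover $a_\rho\to0$, the series $\sum u_\rho$ converges to $U$ in $\|\cdot\|_{B^2}$. By (6.3), $U$ is then in $B^2$ and has the required Fourier series.

*Step 3: excluding cancellation.* Different critical points may produce geodesics of equal length, and the signs $(-1)^m$ allow their terms to cancel. We avoid this by testing $U$ at a frequency to which, among resonances of comparable size, only even harmonics contribute.

Let $\beta$ be an even Schwartz function whose transform $\hat\beta(\xi)=\int\beta(y)e(-y\xi)\,dy$ is nonnegative, supported in $[-1,1]$, and at least 1 on $[-\frac12,\frac12]$. For $T,\ell\ge1$ put
$$\mathcal L_{T,\ell}u=\int_0^\infty y^{-1/2}\beta(y)\,u(Ty)\sin(2\pi\ell Ty)\,dy.$$
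For $u$ locally bounded on $[0,\infty)$, a dyadic decomposition in $y$ gives
$$\limsup_{T\to\infty}\int_0^\infty y^{-1/2}|\beta(y)u(Ty)|\,dy\ll\|u\|_{B^1}.\tag{6.7}$$
If $u\in B^1$, then $\mathcal L_{T,\ell}u\to0$ as $T,\ell\to\infty$. Indeed, this holds for trigonometric polynomials by the Riemann–Lebesgue lemma, and it extends to $B^1$ by (6.7).

The series for $R^{-1/2}U$ converges uniformly in $\rho$, and the Fourier series of $\psi$ converges boundedly. So $\mathcal L_{T,\ell}$ may be applied termwise, and
$$\mathcal L_{T,\ell}u_\rho=\frac{T^{1/2}}4\sum_{n\ge1}c_{nq}\int_{J_k}\hat\beta\big(T(nq\phi_\rho-\ell)\big)\,dI.\tag{6.8}$$

Let $Y$ be a large constant, to be fixed below. The lengths of the $J_k$ will be chosen after $Y$, and the lower bound for the denominators last. The implied constants in the rest of the proof are independent of these three choices.

Fix $\rho=(k,r)$ and $x\in J_k$, and let
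$$\ell=2nq\phi_\rho(x)\asymp q,$$
with an integer $1\le n\le8^{k_0}$ still to be chosen. Consider any $\rho'=(k',r')$, with denominator $q'$. In (6.8) for $\rho'$ only harmonics $n'\asymp q/q'$ occur. So $\rho'$ contributes nothing if $q'>C_1q$, and in any case (6.4) gives
$$|\mathcal L_{T,\ell}u_{\rho'}|\ll(q'/q)^{1/2}a_{\rho'}.\tag{6.9}$$

By (6.2), the ratio of consecutive resonant denominators on a given $J_{k'}$ tends to infinity. So, once the denominators are large enough, at most $k_0$ elements $\rho'$ have $q/Y\le q'\le C_1q$. By Dirichlet's theorem on simultaneous approximation, we can choose $n$ so that, for each of them, the number
$$\xi_{\rho'}=\frac{\ell}{q'\phi_{\rho'}(x_{k'})}$$
is within $1/4$ of an even integer.

If the harmonic $n'$ of such a $\rho'$ contributes, then $|n'q'\phi_{\rho'}(I)-\ell|\le1$ for some $I\in J_{k'}$. Since $\ell/q'\ll Y$, this gives $|n'-\xi_{\rho'}|\le1/4$, provided the arcs are short and the denominators large. Hence $n'$ is even and $c_{n'q'}>0$. All these contributions are therefore nonnegative. Keeping only the harmonic $2n$ of $\rho$ itself, we obtain for all $T\ge1$
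$$\frac{T^{1/2}}q\Big|\Big\{I\in J_k:|\phi_\rho(I)-\phi_\rho(x)|\le\frac c{Tq}\Big\}\Big|\ll|\mathcal L_{T,\ell}U|+\sum_{q'<q/Y}|\mathcal L_{T,\ell}u_{\rho'}|.\tag{6.10}$$

The matrix with entries $(q'/q)^{1/2}$ for $q'<q/Y$, and zero otherwise, has row and column sums $O(Y^{-1/2})$. We fix $Y$ so that, after multiplication by the constant $C$ in (6.11) and (6.12) below, these sums are at most $1/2$.

*Step 4: necessity.* First take $x=x_k$ and $T=T_\rho$. The set in (6.10) contains an interval of length $\gg\delta^{1/\nu}$, so the left side is $\gg a_\rho$. By (6.9),
$$a_\rho\le C|\mathcal L_{T_\rho,\ell}U|+C\sum_{q'<q/Y}(q'/q)^{1/2}a_{\rho'}.\tag{6.11}$$
If $\|U\|_{B^1}<\infty$, the first term is bounded by (6.7). Induction on $q$ then shows that $a_\rho$ is bounded. If $U\in B^1$, the first term tends to zero. Then $\limsup a_\rho\le\frac12\limsup a_\rho$, so $a_\rho\to0$. This proves (c), and the necessity of the first condition in (1.10).

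Now suppose that $\|U\|_{B^2}<\infty$. For fixed $\ell$ only finitely many $\rho$ contribute to $\mathcal L_{T,\ell}U$. So, by (6.3), the limit $b(\ell)=\lim_{T\to\infty}\mathcal L_{T,\ell}U$ exists. For any finite set of frequencies put $V(R)=\sum b(\ell)\sin2\pi\ell R$. By (6.7),
$$\sum b(\ell)^2\ll\|UV\|_{B^1}\le\|U\|_{B^2}\Big(\sum b(\ell)^2\Big)^{1/2}.$$
Hence $b$ is square summable.

For each real $\rho$ choose $x\in J_k$ with $\omega(x)=r$, and let $\ell_\rho$ be the frequency given by Step 3. As $T\to\infty$, the left side of (6.10) tends to a limit $\asymp q^{-3/2}|\omega'(x)|^{-1/2}\asymp a_\rho$. The virtual $\rho'$ disappear in this limit, because $u_{\rho'}(R)\to0$. Thus
$$a_\rho\le C|b(\ell_\rho)|+C\sum_{\rho'\text{ real},\ q'<q/Y}(q'/q)^{1/2}a_{\rho'}.\tag{6.12}$$
Since $\ell_\rho\asymp q$, each frequency is used $O(1)$ times. Apply Schur's test to the real $\rho$ with $q\le Q$, and let $Q\to\infty$. We get $\sum_{\rho\text{ real}}a_\rho^2<\infty$. This completes the proof of (a) and (b). $\square$

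*Proof of the Corollary.* Every real function in $B^1$ has a limit distribution [KMS, Appendix II]; see also [Ble1, Theorem 4.1]. This gives (i).

Condition (1.4) implies $q_{n+1}\ll q_n^{1+\zeta}$. If $\zeta<(\nu_k+2)/(\nu_k-1)$, then $\theta_{kn}$ is bounded by a multiple of a negative power of $q_n$, and is summable. This gives (ii).

The surfaces (1.11) have simple structure, and they embed in $\mathbb R^3$ because $|f'|<1$ away from the poles, where the curvature is positive. With $u=\cos\vartheta$, formula (2.1) gives
$$\omega(I)=\frac{bI}\pi\int_{u^2<1-I^2}\frac{u^2\,du}{\sqrt{1-I^2-u^2}}=\frac b2I(1-I^2).$$
The only critical point is $I=3^{-1/2}$. It is nondegenerate, with critical value $\alpha=b/(3\sqrt3)$. For irrational $\alpha$ we have $\theta_{1n}=(q_{n+1}/q_n^5)^{1/2}$.

Choose $\alpha$ so that its $(n+1)$-st partial quotient is $q_n^4$. Then $q_{n+1}\asymp q_n^5$, so (1.4) holds with $\zeta=4$, while $\theta_{1n}\asymp1$. By Theorem 1.2, $R^{-1/2}\Lambda(R)$ has unbounded mean square and is not even in $B^1$.

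Finally, the set of $\alpha>0$ for which $F\notin B^2$ contains all irrationals of irrationality exponent greater than 6, and it is contained in the set of those of exponent at least 6. So it contains the positive Liouville numbers and is residual. By Jarník's theorem [Jar2], its Hausdorff dimension is $2/6=1/3$. $\square$

## Appendix. Proof of Lemma 2.1

Cut $[0,1]$ into $O((B/\eta)^{1/n})$ intervals of length at most $(\eta/4B)^{1/n}$, and rescale any one of them to $[0,1]$. There $u$ has a Taylor polynomial $P$ of degree less than $n$, with
$$|(u-P)^{(i)}|\le\eta/4,\qquad0\le i\le n.$$
If $P=0$, the interval is flat. Otherwise let $\mathcal Z$ be the set of complex zeros of $P$.

Since $|P|\le2B$ on $[0,1]$, we have $|P'|\le C_nB$ in the disc $|z|\le3$. So $|P|\le\eta/2$ at the points of $[0,1]$ within distance $\rho=c_n\eta/B$ of $\mathcal Z$.

Bisect $[0,1]$ repeatedly, stopping at $K$ as soon as $|K|\le\operatorname{dist}(K,\mathcal Z)$ or $|K|\le\rho/2$. Only $O(n)$ intervals are bisected in each generation, so we end with $O_n(\log(B/\eta))$ intervals. If $|K|\le\operatorname{dist}(K,\mathcal Z)$, factoring $P$ shows that $|P|\asymp\kappa$ and $|P^{(i)}|\ll\kappa|K|^{-i}$ on $K$, for some $\kappa>0$. On the other intervals $|P|\le\eta/2$.

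If $P$ is not constant, cut further at the fewer than $2n$ points where $|P|=\eta/2$. The preceding bounds pass to subintervals. On each final interval, either $|P|\le\eta/2$ or $|P|\ge\eta/2$. In the first case $|u|\le\eta$. In the second case $|u|\asymp|P|\asymp\kappa$, and
$$|u^{(i)}|\le|P^{(i)}|+\eta/4\ll\kappa|K|^{-i}.$$
These estimates are invariant under rescaling. The total number of intervals is $O((B/\eta)^{1/n}\log(B/\eta))=O((B/\eta)^{2/n})$. $\square$
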